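\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{relationship}{Relationship}
\def\E{{\mathbb E}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\CN{\mathcal N_{\mathbb C}}
\def\Tr{\mathrm{Tr}}
\def\hd{\mathfrak h}
\def\Cone{C_{\sf one}}
\def\Cnc{C_{\sf nc}}
\def\Crx{C_{\sf rx}}
\def\Cfull{C_{\sf full}}

\title{\bf Fundamental Limits of Cooperation\\ for Arbitrary Geometry Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lozano, Heath and Andrews showed that the spectral efficiency of a cooperative noncoherent uplink saturates when a fixed full-rank signal distribution is scaled up in power. This paper determines when the capacity itself saturates, for arbitrary average channel gains. The main result is that, in every Rayleigh block-fading network with coherence $L$ and at every power $P$, the per-user capacity with joint decoding is at most $13L$ times the per-user capacity without cooperation, plus $O(\log 2L)$. The order $L$ is optimal. Hence a large system saturates with receiver cooperation if and only if it saturates without it. Transmitter cooperation behaves differently. It can lift an interference-limited system to a per-user capacity of order $\log\log P$, and no cooperation can achieve a higher order. As an application, the uplink of a $d$-dimensional lattice with path loss $e^{-r^\beta}$ and $L\ge2$ is shown to saturate exactly when $\beta\le\min(d,2)$.
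\end{abstract}

\section{Introduction}

A large wireless system is interference-limited when its spectral efficiency per user stays bounded however much power is spent. If the fading were known everywhere, joint processing by the base stations (BSs) would remove this limitation. The fading has to be learned, however, and it changes every $L$ symbols. Can cooperation still remove the ceiling? This paper answers the question for all codes, without assuming any layout or propagation law.

\subsection{Background and Status Quo}

The starting point is the main result of Lozano, Heath and Andrews \cite[Prop.~1]{LHA}. Let $K>L$ users send the rows of a full-rank $K\times L$ matrix $\sqrt P\,{\bf X}$ to $N$ cooperating BSs, where the law of ${\bf X}$ does not depend on $P$. Then the spectral efficiency per user, as $P\to\infty$, is at most
\begin{equation}\label{lha}
-\frac1{KL}\sum_{n=1}^N\E\left[\log\det({\bf X}^\dagger{\bf G}_n{\bf X})\right],
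\end{equation}
where ${\bf G}_n$ is the diagonal matrix of the average gains $g_{nk}$ at BS $n$. The collection $\{g_{nk}\}$, termed the geometry profile, is arbitrary.

Villacr\'es and Koch \cite{VK} pointed out that (\ref{lha}) does not bound the capacity, because good signal distributions change with $P$. They proved, and later extended with Vazquez-Vilar \cite{VKV}, a ceiling that allows for such a change. Their setting has memoryless fading, no cooperation across cells, a common input law in all cells, and ordered gains whose successive ratios are bounded away from zero. The effect of cooperation is left open in \cite{VK}. Earlier, Koch and Lapidoth \cite{KL} had found that exponential decay separates bounded from unbounded capacity in multipath channels, and Lapidoth \cite{Lap} had determined the $\log\log P$ growth of fixed finite networks with memoryless fading.

Another line of work bounds the gain of cooperation over a whole class of networks. Chan, Wang and Jafar \cite{CWJ} showed that, within a weak-interference class, the largest gain of transmitter cooperation over treating interference as noise is $\Theta(\log K)$. Their receivers know the fading, and their metric is generalized degrees of freedom. That metric discards all $o(\log P)$ terms, so it cannot detect a ceiling.

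\subsection{From a Fixed Signal to Every Code}

The conclusion of (\ref{lha}) does not carry over to the capacity unconditionally. We exhibit lattice systems where (\ref{lha}) is bounded for Gaussian signals, uniformly in the size of the system, while scheduling and power control achieve unbounded rates. A theorem on capacity must therefore have a hypothesis. The weakest possible one is that the system saturates when nobody cooperates. We prove that this hypothesis suffices.

\subsection{Summary of Contributions}

The model is given in Section \ref{model}. The main result is Proposition \ref{main} in Section \ref{rx}, and Section \ref{full} adds cooperation among transmitters. The findings are as follows.
\begin{enumerate}
\item For every geometry profile, joint decoding multiplies the per-user capacity by at most $13L$, apart from a term $O(\log2L)$. The factor cannot be reduced below $L/4$.
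\item Consequently, receiver cooperation never removes a ceiling.
\item On a lattice with path loss $e^{-r^\beta}$, the threshold for saturation is $\beta=\min(d,2)$. The decay rate of the ordered gains does not by itself decide saturation.
\item If the transmitters cooperate too, the capacity of an interference-limited system is $O(\log\log P)$ per user.
\item This order is attained by an isotropic system, so transmitter cooperation can remove a ceiling.
\end{enumerate}

\section{Detailed System Model}\label{model}

Logarithms are natural. The letter $c$ denotes positive absolute constants, which may change between occurrences. Entropy and differential entropy are $H$ and $\hd$, and $\preceq$ is the positive semidefinite order.

\subsection{Large- and Small-Scale Modeling}

There are $K$ users and $N$ BSs, each with one antenna. The geometry profile is known to all and is subject only to $g_{nk}\ge0$ and $\sum_kg_{nk}\le1$. The unequal receiver SNRs of \cite{LHA} are absorbed into these gains. We take $N\le K$. A network with more BSs than users is covered by adding users with zero gains, that is, by normalizing the sum rate by $N$.

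\begin{relationship}\label{channel}
In a coherence block, user $k$ sends $x_k\in\C^L$ and BS $n$ observes
\[
y_n=\sum_{k=1}^Kh_{nk}x_k+z_n,\qquad h_{nk}\sim\CN(0,g_{nk}),\quad z_n\sim\CN(0,I).
\]
The fading coefficients and noises are independent of each other and across blocks. No node knows them in advance, and there is no feedback. Averaged over blocks, $\E\|x_k\|^2\le LP$.
\end{relationship}

We write $X=(x_k)$ and $Y=(y_n)$, and $X_{-k}$ for all the inputs except $x_k$.

\subsection{Levels of Cooperation}

Each of the following is a sum capacity divided by $K$, in nats per symbol.
\begin{itemize}
\item $\Cone$: each user has one message, which one BS decodes from its own observation.
\item $\Cnc$: each user may split its data into independent messages, each of which one BS decodes from its own observation.
\item $\Crx$: the users encode separately and the BSs decode jointly. This is the uplink of \cite{LHA}.
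\item $\Cfull$: both encoding and decoding are joint.
\end{itemize}
In all cases, codebooks, powers and schedules may be designed from the geometry profile. Clearly $\Cone\le\Cnc\le\Crx\le\Cfull$.

A \emph{system} is a sequence of networks with $K\to\infty$ and $L$ fixed. A capacity $C$ \emph{saturates} if
\[
\sup_{P>0}\ \limsup_{K\to\infty}\ C<\infty .
\]
The limits must be taken in this order, since one user transmitting alone makes the capacity of a finite network unbounded. The system is \emph{interference-limited} if $\Cone$ saturates.

\subsection{Exemplary Systems}

\begin{example}\label{lattice}
One user and one BS lie at each site of $\{1,\dots,R\}^d$, with $R\to\infty$. The gains are $g_{nk}=g_0e^{-|n-k|^\beta}$, where $\beta>0$, the norm is Euclidean, and $1/g_0=\sum_{v\in\Z^d}e^{-|v|^\beta}$. Path-loss laws of this form are studied in \cite{AAB}.
\end{example}

\begin{example}\label{tree}
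Users and BSs are indexed by $0,\dots,2^J-1$, with $J\to\infty$. Let $\lambda(n,k)$ be the least $i\ge0$ such that $\lfloor n/2^i\rfloor=\lfloor k/2^i\rfloor$, and let $g_{nk}=8^{-2^{\lambda(n,k)}}$. Every BS sees the same set of gains, so the system is isotropic in the sense of \cite{LHA}. The hierarchy is modeled on the extremal topology of \cite{CWJ}, but here the gains do not vary with $P$.
\end{example}

\section{Receiver Cooperation}\label{rx}

\begin{proposition}\label{main}
For every geometry profile, every $L\ge1$ and every $P>0$,
\begin{align}
\Cnc\le\Crx&\le13L\,\Cnc+c\log(2L),\label{main1}\\
\Cone\le\Crx&\le13L^2\,\Cone+c\log(2L).\label{main2}
\end{align}

{\bf Proof:} See Appendix \ref{pmain}.
\end{proposition}

The proof attaches two ellipsoids to each transmitted vector. Within the larger one, the vector can move without disturbing the strong links of other users. Within the smaller one, the BSs cannot jointly detect that it has moved. The logarithm of their volume ratio essentially bounds the information delivered by the user. We then build a noncooperative code that delivers a fraction of order $1/L$ of this quantity.

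\begin{corollary}\label{iff}
In any system, $\Crx$ saturates if and only if the system is interference-limited.
\end{corollary}

The next example shows that the order $L$ in (\ref{main1}) is optimal.

\begin{example}\label{tight}
Let $L$ be even, $K=N=L/2$ and $g_{nk}=1/K$. The BSs are statistically equivalent, so any one of them can decode all the messages of a noncooperative code. Thus $\Cnc\le\frac2L\log(1+P)$. Orthogonal pilots followed by independent data give $\Crx\ge(\frac12-o(1))\log P$ \cite{ZT}. Hence $\liminf_{P\to\infty}\Crx/\Cnc\ge L/4$.
\end{example}

The proof also yields a bound that, unlike (\ref{lha}), involves no signal distribution. Regard the $x_k$ as spreading sequences, and define the signal-to-interference-plus-noise ratios (SINRs)
\begin{equation}\label{sinr}
s_{nk}=g_{nk}\,x_k^\dagger\Big(I+\sum_{j\ne k}g_{nj}x_jx_j^\dagger\Big)^{-1}x_k,\qquad s_k=\max_ns_{nk}.
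\end{equation}

\begin{corollary}\label{phi}
Let $\phi$ be the maximum of $\frac1K\sum_k\log(1+s_k)$ over all vectors with $\|x_k\|^2\le LP$. Then
\[
\Crx\le\phi+c\log\big(2L(1+\phi)\big).
\]

{\bf Proof:} See Appendix \ref{pmain}.
\end{corollary}

This bound is strong enough to locate the threshold in Example \ref{lattice}, including the critical case.

\begin{proposition}\label{threshold}
In Example \ref{lattice} with $L\ge2$, $\Crx$ saturates if and only if $\beta\le\min(d,2)$.

{\bf Proof:} See Appendix \ref{pthreshold}.
\end{proposition}

For Gaussian signals, (\ref{lha}) is bounded uniformly in $R$ for every $\beta$, as is seen by retaining the $L$ strongest users at each BS. It therefore does not reveal this threshold. The decay rate of the ordered gains does not reveal it either. The $j$th strongest gain is $\exp(-\Theta(j^{\beta/d}))$. For $d=\beta=1$ the decay is exponential and the system saturates. For $d=3$ and $2<\beta<3$ the decay is slower, yet power control prevents saturation.

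\section{Transmitter and Receiver Cooperation}\label{full}

Joint encoding makes the inputs dependent, and the proof of Proposition \ref{main} needs them to be independent. The cost of dependence turns out to be doubly logarithmic in the power.

\begin{proposition}\label{fullbound}
Let $\Lambda=\log(4+6LP)$. For every geometry profile, every $L\ge1$ and every $P>0$,
\[
\Cfull\le13L\log(e\Lambda)\,\Cnc+c\log(2L\Lambda).
\]
In particular, $\limsup_{K\to\infty}\Cfull=O(\log\log P)$ in every interference-limited system.

{\bf Proof:} See Appendix \ref{pfull}.
\end{proposition}

One might expect the factor $\log(e\Lambda)$ to be removable, so that Corollary \ref{iff} would extend to $\Cfull$. That extension is false.

\begin{proposition}\label{break}
In Example \ref{tree}, let $L\ge2$, $P\ge16$ and $K\ge\log(1+LP)$. Then
\[
\Crx\le cL,\qquad\qquad \Cfull\ge\Big(1-\frac1L\Big)\log\log P-c .
\]
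The lower bound is achieved with each receiver decoding on its own.

{\bf Proof:} See Appendix \ref{pbreak}.
\end{proposition}

The gains in Example \ref{tree} are symmetric, so the lower bound also applies to its downlink. In this one system, cooperating BSs face a ceiling when they receive and none when they transmit.

\section{Concluding Discussion}

An interference-limited system keeps its ceiling under receiver cooperation. Under full cooperation it can grow as $\log\log P$ and no faster, so its per-user degrees of freedom remain zero. In this sense the thesis of \cite{LHA} holds for every code and every geometry profile.

\subsection{The Benefits of Cooperation}

The results leave room for large gains. Example \ref{tight} has a gain proportional to the coherence, which can span thousands of symbols. What Propositions \ref{main} and \ref{fullbound} exclude, up to their additive terms, is a gain that keeps growing with the number of cooperating nodes. Our constants are not optimized, and the bounds do not improve the numerical values that (\ref{lha}) gives for Gaussian signals.

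\subsection{Future Directions}

We have not determined whether $L^2$ in (\ref{main2}) can be lowered to $L$, or whether the additive term $\log2L$ is needed. Proposition \ref{fullbound} has the right order in $P$, and its factor $L$ is needed, but we have no single system that attains the product $L\log\log P$ relative to $\Cnc$. Feedback and correlated fading are not covered by the proofs.

\appendix

\subsection{Preliminaries}\label{prelim}

Fix a set $\mathcal S$ of $m$ users and arbitrary vectors $x_k$, $k\in\mathcal S$. The other users are silent. In Appendices \ref{prelim}--\ref{pcode}, user indices range over $\mathcal S$. Put
\[
\Sigma_n=I+\sum_kg_{nk}x_kx_k^\dagger,\qquad b_k=1+\frac{\|x_k\|^2}{LP}.
\]
Let $\Sigma_{n\setminus k}$ and $\Sigma_{n\setminus jk}$ be $\Sigma_n$ with the indicated users removed. For $j\ne k$ define
\[
A_{nk}=g_{nk}\Sigma_{n\setminus k}^{-1},\qquad A^j_{nk}=g_{nk}\Sigma_{n\setminus jk}^{-1},\qquad s^j_{nk}=x_k^\dagger A^j_{nk}x_k .
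\]
Then $s_{nk}=x_k^\dagger A_{nk}x_k\le s^j_{nk}$. The link $(n,k)$ is \emph{strong} if $s_{nk}\ge1$. The links that would be strong if $k$ were silent form the set
\[
\mathcal E_k=\{(n,j):j\ne k,\ s^k_{nj}\ge1\}.
\]
Note that $A_{nk}$, $A_{nk}^j$ and $\mathcal E_k$ do not depend on $x_k$.

\emph{Counting strong links.} The following identity is familiar from CDMA \cite{VAT}:
\[
\sum_k\frac{s_{nk}}{1+s_{nk}}=\sum_kg_{nk}x_k^\dagger\Sigma_n^{-1}x_k=\Tr(I-\Sigma_n^{-1})\le L.
\]
It holds for any nonnegative gains, and it implies
\begin{equation}\label{count}
\sum_k\min(1,s_{nk})\le2L,\qquad\sum_{k\ne j}\min(1,s^j_{nk})\le2L .
\end{equation}
Fix $n$ and put $\ell_j=s_{nj}/(1+s_{nj})$ and $\ell_j^k=s^k_{nj}/(1+s^k_{nj})\ge\ell_j$. Since $\Tr(I-\Sigma_{n\setminus k}^{-1})\le\Tr(I-\Sigma_n^{-1})$, we have $\sum_{j\ne k}(\ell_j^k-\ell_j)\le\ell_k$. Therefore
\[
\sum_j\max_{k\ne j}\ell_j^k\le\sum_j\ell_j+\sum_k\ell_k\le2L .
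\]
So at most $4L$ users $j$ have $(n,j)\in\mathcal E_k$ for some $k$. With (\ref{count}), this gives
\begin{equation}\label{xi}
\begin{gathered}
\sum_k\xi_k\le N(2L+8L^2)\le10L^2K,\quad\text{where}\\
\xi_k=\sum_n\min(1,s_{nk})+\sum_{(n,j)\in\mathcal E_k}\min(1,s^j_{nk}).
\end{gathered}
\end{equation}

\emph{The two ellipsoids.} Define
\begin{align*}
U_k&=\frac I{LPb_k}+\sum_n\frac{A_{nk}}{1+s_{nk}}+\sum_{(n,j)\in\mathcal E_k:\ s^j_{nk}<1}A^j_{nk},\\
V_k&=U_k+\sum_{n:\ s_{nk}\ge1}\Big(A_{nk}-\frac{A_{nk}x_kx_k^\dagger A_{nk}}{s_{nk}}\Big),\\
f_k&=\log b_k+\sum_n\log(1+s_{nk})+\sum_{(n,j)\in\mathcal E_k}\min(1,s^j_{nk}),\\
\Psi_k&=\log\frac{\det V_k}{\det U_k}+5L\log(1+f_k).
\end{align*}
Each summand added to $U_k$ to form $V_k$ lies between $0$ and $A_{nk}$. With indices dropped, the matrix inversion lemma gives
\[
g\Sigma^{-1}=\frac A{1+s}+\frac s{1+s}\Big(A-\frac{Axx^\dagger A}s\Big)
\]
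on strong links. On the other links, $g\Sigma^{-1}\preceq A\preceq2A/(1+s)$. Hence
\begin{equation}\label{UV}
\frac I{LPb_k}+\sum_ng_{nk}\Sigma_n^{-1}\preceq2V_k,\qquad U_k\preceq V_k\preceq(2+s_k)U_k .
\end{equation}
Also, $\log(1+s_{nk})\le\min(1,s_{nk})\log(e+s_k)$, so
\begin{equation}\label{fbound}
1+f_k\le b_k(1+\xi_k)\log(e+s_k).
\end{equation}
We repeatedly use that $\{x\in\C^L:x^\dagger Bx\le t\}$ has volume $(\pi t)^L/(L!\det B)$.

\emph{Decoding a ratio.} Our codes cancel the unknown fading by dividing two observations.

\begin{lemma}\label{ratio}
Let $\rho\in\C$ and the Gaussian integer $W$ be functions of the random variables that determine the channel inputs, with $|W-\rho|\le1$. Let $r\ne0$ and $r'$ be fixed linear functionals of $y_n$. Suppose that, conditionally on those variables, ${\rm Var}(r'-\rho r)\le\kappa\,{\rm Var}(r)$ always. Then $H(W|y_n)\le2\log(1+\kappa)+c$.
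\end{lemma}

{\bf Proof:} Let $\hat\rho=r'/r$. Conditionally, $r$ and $r'$ are zero-mean complex Gaussian, so $\E\log|r|^2\ge\log{\rm Var}(r)-1$. By Jensen's inequality,
\[
\E\log(1+|\hat\rho-\rho|^2)=\E\log\big(|r|^2+|r'-\rho r|^2\big)-\E\log|r|^2\le\log(1+\kappa)+1 .
\]
The weights $(1+|w-\hat\rho|^2)^{-2}$ have a uniformly bounded sum over the Gaussian integers $w$. Entropy is at most cross-entropy, so $H(W|y_n)\le2\E\log(1+|W-\hat\rho|^2)+c$. Finally, $1+|W-\hat\rho|^2\le3(1+|\rho-\hat\rho|^2)$. \hfill$\blacksquare$

\subsection{A Reference Density}

The converse bounds use an auxiliary density, in the spirit of the duality method \cite{LM}. Fix $X_{-k}$, and write $U(x)$ and $f(x)$ for $U_k$ and $f_k$ as functions of $x=x_k$.

\begin{lemma}\label{density}
There is a function $\mu\ge0$ on $\C^L$, depending only on $X_{-k}$, with $\int\mu\le1$ and
\[
\mu(x')\ge\frac{\det U(x)}{\big(cL(1+f(x))\big)^{5L}}\qquad\text{whenever }(x'-x)^\dagger U(x)(x'-x)\le1 .
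\]
\end{lemma}

{\bf Proof:} We have $f(x)=\sum_a\psi_a(x^\dagger B_ax)$, where the $B_a\succeq0$ are fixed and each $\psi_a(t)$ is $\log(1+t)$ or $\min(1,t)$. The coefficient of $B_a$ in $U(x)$ is, respectively, $1/(1+t)$ or the indicator of $t<1$, at $t=x^\dagger B_ax$. Hence $x^\dagger U(x)x\le f(x)$. Call the list of integers $\lfloor\psi_a(x^\dagger B_ax)\rfloor$ the \emph{type} of $x$. If $x$ and $\bar x$ have the same type, then $e^{-1}U(\bar x)\preceq U(x)\preceq eU(\bar x)$.

For an integer $F\ge1$, the set $\Omega_F=\{f\le F\}$ is a compact neighborhood of $0$. As in Auerbach's lemma, choose $e_1,\dots,e_L\in\Omega_F$ maximizing $|\det(e_1,\dots,e_L)|$. By Cramer's rule, every $x\in\Omega_F$ has coefficients of modulus at most one in this basis. Thus $x^\dagger B_ax\le L\sum_ie_i^\dagger B_ae_i$. The $\psi_a$ are nondecreasing and subadditive, so
\[
\sum_a\max_{x\in\Omega_F}\psi_a(x^\dagger B_ax)\le L\sum_if(e_i)\le L^2F .
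\]
On $\Omega_F$, the type is therefore determined by the signs of at most $L^2F$ real quadratics in $2L$ real variables. Any $M\ge\nu\ge2$ real quadratics in $\nu$ variables have at most $(cM/\nu)^\nu$ sign patterns \cite{War}, \cite[Thm.~6.2.1]{Mat}. Taking $M=2L^2F$, there are at most $(cLF)^{2L}$ types in $\Omega_F$.

For each of these types, pick a representative $\bar x$ and take the uniform density on $\{v:v^\dagger U(\bar x)v\le4eF\}$. Let $\mu_F$ be the average of these densities, and let $\mu=\sum_F\mu_F/(2F^2)$.

Given $x$ and $x'$ as in the statement, put $F=\lfloor f(x)\rfloor+1$. Then $x'^\dagger U(x)x'\le(\sqrt F+1)^2\le4F$, so $x'$ lies in the ellipsoid chosen for the type of $x$. Consequently
\[
\mu(x')\ge\frac{e^{-L}\det U(x)}{2F^2(cLF)^{2L}(4\pi eF)^L},
\]
which implies the claim. \hfill$\blacksquare$

\subsection{Noncooperative Codes}\label{pcode}

\begin{lemma}\label{code}
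For every set $\mathcal S$ of $m$ users and all vectors $x_k$,
\[
\sum_k\Psi_k\le13KL^2\Cnc+cL\sum_k\log b_k+cmL\log\frac{2LK}m .
\]
The same holds with $L\Cone$ in place of $\Cnc$.
\end{lemma}

{\bf Proof:} We build two codes from the given vectors, one for each term of $\Psi_k$. Rates are counted in nats per block, so that each code has sum rate at most $KL\Cnc$.

\emph{Step 1: amplitude signaling.} Put $\sigma_k=s_k/b_k$. Users with $\sigma_k\le e$ are silent. Every other user sends $a_kx_k/\sqrt{b_k}$, where the $\log a_k^2$ are independent and uniform on $[-\log\sigma_k,0]$. The energy is at most $LP$.

A BS $n$ attaining $s_k$ applies the filter $\Sigma_{n\setminus k}^{-1}x_k$. After normalization, its output $r$ is conditionally $\CN(0,\sigma_ka_k^2+\nu)$ with $\nu\le1\le\sigma_ka_k^2$. So $\log|r|^2-\log\sigma_k$ estimates $\log a_k^2$ with bounded mean-square error, and $I(a_k;y_n)\ge\log\log\sigma_k-c$. Single-user decoding achieves all these rates at once. Since $\log(e+s_k)\le2b_k\max(1,\log\sigma_k)$, we obtain from (\ref{fbound}), (\ref{xi}) and Jensen's inequality that
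\begin{equation}\label{first}
\sum_k\log(1+f_k)\le KL\Cone+2\sum_k\log b_k+cm\log\frac{2LK}m .
\end{equation}

\emph{Step 2: choice of streams.} Fix $k$. For each strong link $(n,k)$, complete $u_0=A_{nk}^{1/2}x_k/\sqrt{s_{nk}}$ to an orthonormal basis $u_0,\dots,u_{L-1}$. For $i=(n,l)$ with $1\le l<L$, put
\[
q_i=U_k^{-1/2}A_{nk}^{1/2}u_l,\qquad p_i=U_k^{-1/2}A_{nk}^{1/2}u_0/\sqrt{s_{nk}} .
\]
Because $A_{nk}\preceq2s_{nk}U_k$, we have $\|q_i\|^2\le2s_{nk}$ and $\|p_i\|^2\le2$.

There are at most $L\xi_k$ indices $i$, and $\det V_k/\det U_k=\det(I+\sum_iq_iq_i^\dagger)$. This determinant is the sum of the Gram determinants of all subsets of at most $L$ of the $q_i$, the empty set contributing one. Some subset, relabeled $q_1,\dots,q_t$, therefore has Gram determinant $\mathcal G_k$ with
\begin{equation}\label{gram}
\log\mathcal G_k\ge\log\frac{\det V_k}{\det U_k}-L\log(1+L\xi_k).
\end{equation}
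We call its elements the \emph{streams} of user $k$.

When active, user $k$ draws $\delta$ uniformly from the ball $\|\delta\|\le1/2$ in $\C^L$ and sends
\[
x_k'=\frac{x_k+U_k^{-1/2}\delta}{2\sqrt{b_k}} .
\]
Since $U_k\succeq I/(LPb_k)$, the energy is at most $LP$. Let $W_i$ be the Gaussian integer nearest to
\[
\rho_i=\frac{q_i^\dagger\delta}{1+p_i^\dagger\delta},\qquad\text{where }|\rho_i|\le3\sqrt{s_{nk}} .
\]

\emph{Step 3: entropy of the streams.} Let $\Pi\delta\in\C^{L-t}$ be the component of $\delta$ orthogonal to $q_1,\dots,q_t$, in orthonormal coordinates. The map $\Theta(\delta)=(\rho_1,\dots,\rho_t,\Pi\delta)$ is holomorphic near the ball, and $|\det\Theta'(0)|^2=\mathcal G_k>0$. Its fibers are intersections of the ball with affine subspaces. It is therefore injective outside the null set where $\det\Theta'=0$. Since $\log|\det\Theta'|$ is subharmonic,
\[
\hd(\Theta(\delta))=\hd(\delta)+\E\log|\det\Theta'(\delta)|^2\ge-L\log(2L)+\log\mathcal G_k .
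\]
Given $W_1,\dots,W_t$, the vector $\Theta(\delta)$ lies in a set of volume at most one. Hence
\begin{equation}\label{HW}
H(W_1,\dots,W_t)\ge\log\mathcal G_k-L\log(2L).
\end{equation}

\emph{Step 4: interference.} Say that $j\ne k$ \emph{blocks} the strong link $(n,k)$ if $s^k_{nj}\ge1$. By (\ref{count}), each strong link has at most $2L$ blockers. A strong link $(n,k)$ belongs to $\mathcal E_j$ for every $j\ne k$. Thus, if $j$ does not block it, $A^k_{nj}$ is one of the summands of $U_j$. Let $\tau_k$ be the sum of $\Tr(U_j^{-1}A^k_{nj})$ over all strong links $(n,k)$ of user $k$ and all their nonblockers $j$. Then
\begin{equation}\label{tau}
\sum_k\tau_k\le\sum_j\Tr(U_j^{-1}U_j)=mL .
\end{equation}

Consider a stream $i=(n,l)$ of an active user $k$, and suppose that no blocker of $(n,k)$ is active. We call such a stream \emph{usable}. BS $n$ computes
\begin{align*}
r_0&=u_0^\dagger\Sigma_{n\setminus k}^{-1/2}y_n=\alpha\sqrt{s_{nk}}\,(1+p_i^\dagger\delta)+w_0,\\
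r_l&=u_l^\dagger\Sigma_{n\setminus k}^{-1/2}y_n=\alpha\,q_i^\dagger\delta+w_l,
\end{align*}
where $\alpha\sim\CN(0,1/(4b_k))$, and $w_0,w_l$ collect noise and interference. Given the inputs, the noise contributes at most one to the variance of each of $w_0,w_l$. An active user $j\ne k$ contributes at most
\[
g_{nj}\,x_j'^\dagger\Sigma_{n\setminus k}^{-1}x_j'\le x_j'^\dagger A^k_{nj}x_j'\le s^k_{nj}+\Tr(U_j^{-1}A^k_{nj}).
\]
By (\ref{count}), both variances are at most $\nu_k=1+2L+\tau_k$.

Now $\sqrt{s_{nk}}\,r_l-\rho_ir_0=\sqrt{s_{nk}}\,w_l-\rho_iw_0$ has conditional variance at most $16s_{nk}\nu_k$. That of $r_0$ is at least $s_{nk}/(48b_k)$. Lemma \ref{ratio} gives
\[
H(W_i|y_n)\le\eta_k:=2\log(b_k\nu_k)+c .
\]

\emph{Step 5: coding.} Fix the set of active users. We claim that all usable streams can simultaneously carry the rates
\[
R_{ki}=\big[H(W_i|W_1,\dots,W_{i-1})-\eta_k\big]^+ ,
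\]
each being decoded by its own BS. This is Marton coding \cite{Mar}, which we implement as in \cite{YAG}. By \cite[Thm.~1]{YAG}, if the components of a discrete IID source $(W_i)$ are randomly binned at rates $R_i'$, with $\sum_{i\in\mathcal J}R_i'<H(W_i:i\in\mathcal J)$ for every nonempty $\mathcal J$, then the bin indices become jointly uniform in expected total variation.

Let each active user draw $\delta$ independently over many blocks. For every usable stream with $R_{ki}>0$, give the sequence of values of $W_i$ two random bin indices. The first has rate $\eta_k+\varepsilon$ and the second has rate $R_{ki}-2\varepsilon$. By the Slepian--Wolf theorem, the BS recovers the sequence, and hence the second index, from its observation and the first index.

The two rates add up to less than $H(W_i|W_1,\dots,W_{i-1})$, so the quoted theorem applies to each user. A user may therefore draw its indices uniformly, and then draw its sequence of $\delta$'s conditionally on them. The joint law of all signals in the network changes by a vanishing amount in total variation. Treat the second indices as messages. Fixing good values of the binnings, the first indices and the remaining randomness proves the claim.

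\emph{Step 6: scheduling.} Activate the users independently with probability $1/(4L)$. Each stream is then usable with probability at least $1/(8L)$. The numbers $R_{ki}$ do not depend on the active set, so some active set achieves the sum rate $\sum_{k,i}R_{ki}/(8L)$. Hence $\sum_{k,i}R_{ki}\le8KL^2\Cnc$.

By the chain rule, $\sum_iR_{ki}\ge H(W_1,\dots,W_t)-L\eta_k$. Insert (\ref{gram}) and (\ref{HW}), and apply Jensen's inequality with (\ref{xi}) and (\ref{tau}). This gives
\begin{equation}\label{second}
\sum_k\log\frac{\det V_k}{\det U_k}\le8KL^2\Cnc+2L\sum_k\log b_k+cmL\log\frac{2LK}m .
\end{equation}
Adding $5L$ times (\ref{first}) proves the first statement. If each user retains only its stream of largest rate, it has a single message and loses a factor of at most $L$. Thus (\ref{second}) also holds with $L\Cone$ in place of $\Cnc$. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{main} and Corollary \ref{phi}}\label{pmain}

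By Fano's inequality, the per-user rate of a code is asymptotically at most the average of $I(X;Y)/(KL)$ over its blocks. In each block, $X$ has finite support. Put $\bar b=\frac1K\sum_k\E b_k$, whose average over blocks is at most $2$. Here and in Appendix \ref{pfull}, the power of a block enters the bounds only through an additive term $c\log\bar b$. By concavity we may proceed as if $\bar b\le2$.

With separate encoders the $x_k$ are independent, so $I(X;Y)\le\sum_kI(x_k;Y|X_{-k})$. Take $\mathcal S$ to be the set of all users. Fix $k$ and condition on $X_{-k}$. Let $\hat x=x_k+\delta$, where, given $x_k$, the vector $\delta$ is uniform on $\{\delta^\dagger V_k\delta\le1/32\}$. Then
\[
I(x_k;Y)\le I(x_k;\hat x)+I(x_k;Y|\hat x).
\]
Since $U_k\preceq V_k$, Lemma \ref{density} gives
\[
I(x_k;\hat x)\le-\E\log\mu(\hat x)-\hd(\delta|x_k)\le\E\Psi_k+cL\log(2L).
\]

For the second term, let $\hat\Sigma_n$ be $\Sigma_n$ with $\hat x$ in place of $x_k$. Put $\varepsilon_n=g_{nk}\delta^\dagger\Sigma_n^{-1}\delta$. By (\ref{UV}), $\sum_n\varepsilon_n\le1/16$. As $g_{nk}x_k^\dagger\Sigma_n^{-1}x_k\le1$, the Frobenius norm of $\Sigma_n^{-1/2}\hat\Sigma_n\Sigma_n^{-1/2}-I$ is at most $2\sqrt{\varepsilon_n}+\varepsilon_n\le9/16$. In terms of the eigenvalues $\lambda_i$ of that matrix,
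\[
D\big(\CN(0,\Sigma_n)\,\|\,\CN(0,\hat\Sigma_n)\big)=\sum_i\Big(\log(1+\lambda_i)-\frac{\lambda_i}{1+\lambda_i}\Big)\le\sum_i\frac{\lambda_i^2}{1+\lambda_i}\le c\,\varepsilon_n .
\]
Given $X$, the $y_n$ are independent with laws $\CN(0,\Sigma_n)$. So $I(x_k;Y|\hat x)$ is at most the expected sum of these divergences, which is at most $c$. Altogether,
\begin{equation}\label{conv}
I(X;Y)\le\E\sum_k\Psi_k+cKL\log(2L).
\end{equation}
Applying Lemma \ref{code} with $m=K$ to each realization of $X$ proves (\ref{main1}) and (\ref{main2}).

For Corollary \ref{phi}, replace every $x_k$ by $x_k/\sqrt{b_k}$. This meets the energy constraint and lowers $s_k$ by a factor of at most $b_k$. Hence $\frac1K\sum_k\E\log(1+s_k)\le\phi+\log\bar b$. By (\ref{UV}) and (\ref{fbound}),
\[
\Psi_k/L\le\log(2+s_k)+5\log\log(e+s_k)+5\log b_k+5\log(1+\xi_k).
\]
Substitute this in (\ref{conv}), and use (\ref{xi}) and Jensen's inequality. \hfill$\blacksquare$

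\subsection{Proof of Proposition \ref{threshold}}\label{pthreshold}

To bound $\phi$, we compare the actual BSs with a fictitious one. Let $n(k)$ be a BS attaining $s_k$.

\begin{lemma}\label{virtual}
Suppose that all gains are positive. For any positive numbers $w_j$, at most $2L$ users satisfy
\[
s_k\ge\kappa_k:=\frac{g_{n(k)k}}{w_k}\max_j\frac{w_j}{g_{n(k)j}} .
\]
\end{lemma}

{\bf Proof:} Scaling $w$ does not change $\kappa_k$, so assume that $M_n=\max_jw_j/g_{nj}\ge1$ for all $n$. Then $I+\sum_{j\ne k}w_jx_jx_j^\dagger\preceq M_n\Sigma_{n\setminus k}$. At a BS with gains $w_j$, user $k$ thus has SINR at least $s_k/\kappa_k$. Apply (\ref{count}) to that BS. \hfill$\blacksquare$

In the rest of this appendix, $c'$ denotes positive constants depending on $d$ and $\beta$.

\emph{Saturation.} Let $\|x_k\|^2\le LP$, so that $s_k\le LP$, and let $R\ge\log(1+LP)$.

Suppose that $d=1$ and $\beta\le1$. For a site $u$, take $w_j=g_{uj}$. The triangle inequality gives $\log\kappa_k\le2|n(k)-u|$. A user with $s_k\ge1$ is thus counted in Lemma \ref{virtual} for at least $\frac12\log s_k$ sites $u$. Summing over $u$ gives $\sum_k[\log s_k]^+\le4LK$, so $\phi\le cL$.

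Suppose that $d\ge2$ and $\beta\le2$. The function $\theta(t)=(1+t)^{\beta/2}$ is concave, with $0<\theta'\le1$ and $|v|^\beta\le\theta(|v|^2)\le|v|^\beta+1$. Write $n=n(k)$, $a=\theta'(|n-k|^2)$ and $v=j-k$. Then
\[
\log\frac{g_{nk}}{g_{nj}}=|n-j|^\beta-|n-k|^\beta\le1+2a(k-n)\cdot v+|v|^2 .
\]
For $u\in\mathbb R^d$ take $w_j=e^{-2|j-u|^2}$, so that $\log(w_j/w_k)=-4(k-u)\cdot v-2|v|^2$. The point $u_k=k+\frac a2(n-k)$ lies in $[1,R]^d$, and
\[
\log\kappa_k\le1+\max_{v\in\mathbb R^d}\big(4(u-u_k)\cdot v-|v|^2\big)=1+4|u-u_k|^2 .
\]
Put $t_k=[\log s_k-1]^+$. By Lemma \ref{virtual}, the open balls with centers $u_k$ and radii $\frac12\sqrt{t_k}$ cover no point more than $2L$ times. They lie in a cube of side $3R$. Comparing volumes gives $\sum_kt_k^{d/2}\le c'LK$, so $\phi\le c'L^{2/d}$ by Jensen's inequality.

In both cases, Corollary \ref{phi} shows that $\Crx$ saturates.

\emph{No saturation.} Suppose that a power allocation $(P_k)$ gives each active user, at a designated BS, an average received power of at least $\sigma\ge1$ and at least $\sigma$ times the average interference. Let $Q=\lfloor\sqrt\sigma\rfloor$. Each active user sends $\sqrt{P_k}\,(1,W_k/Q,0,\dots,0)$, with $W_k$ uniform on $\{0,\dots,Q-1\}$. Lemma \ref{ratio} applies with $r=y_{n,1}$, $r'=Qy_{n,2}$, $\rho=W_k$ and $\kappa=3$. So each active user achieves $\frac12\log\sigma-c$ nats per block.

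If $\beta>d$, activate the users on the sublattice $T\Z^d$ at full power, each served by the BS at its own site. For large $P$ we can take $\sigma=c'e^{T^\beta}$. The active fraction tends to $T^{-d}$ as $R\to\infty$. The rate per user is thus of order $T^{\beta-d}/L$, which is unbounded in the integer $T$.

If $\beta>2$, activate the users $k\in\{0,\dots,T-1\}^d$. Give user $k$ the power $P\exp(-\beta T^{\beta-1}k_1)$ and serve it from the BS at $k+Te_1$, where $e_1$ is the first unit vector. At that BS, the power received from user $k-v$, relative to that from $k$, is
\[
\exp\big(-|Te_1+v|^\beta+T^\beta+\beta T^{\beta-1}v_1\big)\le\exp\big(-T^{\beta-2}|v|^2\big),
\]
by the convexity of $t\mapsto t^{\beta/2}$. The sum over $v\ne0$ is at most $c'e^{-T^{\beta-2}}$.

Repeat this pattern with period $5T$ in each coordinate, keeping the copies that fit in the network. Users of other copies are at distance at least $3T$ from the BS, and together contribute at most $c'Pe^{-(3T)^\beta/2}$. The intended user contributes at least $g_0Pe^{-(\beta+1)T^\beta}$, and $3^\beta/2\ge\beta+2$. For large $P$, a fraction tending to $5^{-d}$ of the users therefore has $\sigma=c'e^{T^{\beta-2}}$. The rate per user is again unbounded in $T$. \hfill$\blacksquare$

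\subsection{Proof of Proposition \ref{fullbound}}\label{pfull}

Now $X$ has finite support and an arbitrary joint law. We blur all the inputs at once, and then describe the blurred inputs in random order.

\emph{Step 1: blurring.} Let $\varepsilon=1/(8L\Lambda)$. For each value of $X$, choose matrices $D_k\succ0$ minimizing
\[
\sum_n\log\det\Gamma_n+\sum_k\Big(\frac{\Tr D_k}{LP}-\varepsilon\log\det D_k\Big),
\]
where $\Gamma_n=\Sigma_n+\Delta_n$ and $\Delta_n=\sum_kg_{nk}D_k$. The first sum is nonnegative. The second diverges if any eigenvalue of a $D_k$ tends to $0$ or $\infty$. So a minimizer exists, and stationarity gives
\begin{equation}\label{fixed}
\varepsilon D_k^{-1}=\frac I{LP}+\sum_ng_{nk}\Gamma_n^{-1}.
\end{equation}
It follows that $D_k\preceq LP\,I$, that $\Delta_n\preceq LP\,I$, and that $\sum_n\Tr(\Gamma_n^{-1}\Delta_n)\le\varepsilon KL$. In particular, the set $\mathcal B=\{n:\Tr(\Gamma_n^{-1}\Delta_n)>1/8\}$ has at most $K/\Lambda$ elements.

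Let $\hat x_k=x_k+\delta_k$, where, given $X$, the $\delta_k$ are independent and uniform on $\{\delta^\dagger D_k^{-1}\delta\le1\}$. Hats denote quantities computed from $\hat X$. Since $\delta_k\delta_k^\dagger\preceq D_k$,
\begin{equation}\label{blur}
\hat\Sigma_n\preceq2\Gamma_n,\qquad\Sigma_n\preceq2\hat\Sigma_n+2\Delta_n,\qquad\hat b_k\le3b_k .
\end{equation}

\emph{Step 2: blurring loses little information.} For $n\notin\mathcal B$ we have $\Delta_n\preceq\Sigma_n/7$. Hence (\ref{blur}) gives
\begin{align*}
\Sigma_n&\preceq3\hat\Sigma_n\preceq7\Sigma_n,&&n\notin\mathcal B,\\
\Sigma_n&\preceq2\hat\Sigma_n+2LP\,I\preceq e^\Lambda\Sigma_n,&&n\in\mathcal B .
\end{align*}
The middle matrices are functions of $(\hat X,\mathcal B)$, so they bound the covariance of $y_n$ given $(\hat X,\mathcal B)$. The Gaussian entropy bound yields $I(X;Y|\hat X,\mathcal B)\le NL\log7+KL$. Since $H(\mathcal B)\le N\log2$,
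\begin{equation}\label{lose}
I(X;Y)\le I(X;\hat X)+cKL .
\end{equation}

\emph{Step 3: random ordering.} Order the users uniformly at random, independently of everything else. Let $k$ be the $m$th user and $\mathcal S$ the set of the first $m$ users. By the chain rule, $I(X;\hat X)=\sum_{m=1}^KI_m$, where $I_m$ is the average over orderings of
\[
\hd(\hat x_k|\hat x_j,\ j\in\mathcal S\setminus\{k\})-\hd(\delta_k|X).
\]
The volume formula gives
\[
-\hd(\delta_k|X)\le\E\log\det(\varepsilon D_k^{-1})+cL\log(2L\Lambda).
\]

Compute $\hat U_k,\hat V_k,\hat f_k,\hat\Psi_k$ from the vectors $\hat x_j$, $j\in\mathcal S$, alone. Lemma \ref{density} with $x'=x$ shows that the conditional entropy above is at most
\[
\E\big[-\log\det\hat U_k+5L\log(1+\hat f_k)\big]+cL\log(2L).
\]
Removing users only decreases $\hat\Sigma_n$, so the first inequality in (\ref{blur}) holds for $\mathcal S$ too. Together with (\ref{fixed}) and (\ref{UV}), it gives $\varepsilon D_k^{-1}\preceq4\hat b_k\hat V_k$. Thus
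\[
I_m\le\E\big[\hat\Psi_k+L\log\hat b_k\big]+cL\log(2L\Lambda).
\]
Given $\mathcal S$ and $\hat X$, the user $k$ is uniform on $\mathcal S$. Lemma \ref{code} therefore yields
\begin{equation}\label{late}
I_m\le\frac{13KL^2\Cnc}m+cL\log\frac{2L\Lambda K}m .
\end{equation}

For small $m$ we use a cruder bound. We have $\hd(\hat x_k)\le L\log(\pi eP\,\E\hat b_k)$, and (\ref{fixed}) gives $\varepsilon D_k^{-1}\preceq\big(\frac1{LP}+\sum_ng_{nk}\big)I$. The average of $\sum_ng_{nk}$ over $k$ is at most one. By Jensen's inequality,
\begin{equation}\label{early}
I_m\le L\Lambda+cL\log(2L\Lambda).
\end{equation}

Use (\ref{early}) for $m\le K/\Lambda$ and (\ref{late}) for the remaining $m$. Since $\sum_{K/\Lambda<m\le K}1/m\le\log(e\Lambda)$ and $\sum_m\log(K/m)\le K$,
\[
I(X;\hat X)\le13KL^2\log(e\Lambda)\,\Cnc+cKL\log(2L\Lambda).
\]
With (\ref{lose}), this proves the bound. In an interference-limited system, $\Cnc$ saturates by (\ref{main2}), which gives the last statement. \hfill$\blacksquare$

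\subsection{Proof of Proposition \ref{break}}\label{pbreak}

\emph{Upper bound.} For any indices $n,u,j$ we have $g_{uj}/g_{nj}\le1/g_{nu}$. Indeed, if $\lambda(n,j)>\lambda(n,u)$ the two gains are equal, and otherwise $g_{nj}\ge g_{nu}$. Taking $w_j=g_{uj}$ in Lemma \ref{virtual} thus gives $\kappa_k\le64^{2^{\lambda(n(k),u)}}$.

Let $\|x_k\|^2\le LP$ and put $t_k=\log_{64}s_k$, so that $t_k\le K$. If $t_k\ge1$, at least $t_k/2$ indices $u$ satisfy $2^{\lambda(n(k),u)}\le t_k$. Summing Lemma \ref{virtual} over $u$ gives $\sum_{k:\,t_k\ge1}t_k\le4LK$. Hence $\phi\le cL$, and $\Crx\le cL$ by Corollary \ref{phi}.

\emph{Lower bound.} We use a noncoherent version of the layered superposition in \cite{CWJ}. Let $t\ge0$ be the largest integer with $4^{2^{t+1}}\le P$. Then $t\le J$ and $(t+1)\log2\ge\log\log P-c$. Put $Q=2^{2^{t+1}-1}$.

For $i=0,\dots,t$, group the indices according to $\lfloor k/2^i\rfloor$. Each group has $2^i$ members and is assigned $2^i$ independent uniform bits, one intended for each of its receivers. Let $W_k\in\{0,\dots,Q-1\}$ have as binary digits the bits of the $t+1$ groups containing $k$, with larger groups in more significant positions. If $\lambda(n,k)=i$, then $W_k$ and $W_n$ can differ only in their last $2^i-1$ digits. Therefore
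\[
\sum_kg_{nk}|W_k-W_n|^2\le\sum_{i\ge1}2^{i-1}\,8^{-2^i}\,4^{2^i}<1 .
\]

Every transmitter sends $\sqrt P$ in the first symbol of the block. In each symbol $l\ge2$, transmitter $k$ sends $\sqrt P\,W_k/Q$, with fresh bits. Given the bits, $Qy_{n,l}-W_ny_{n,1}$ has variance at most $P+2Q^2\le3P$, while $y_{n,1}$ has variance at least $P/8$. Lemma \ref{ratio} gives $H(W_n|y_n)\le c$ for each such symbol.

The number $W_n$ contains the $t+1$ bits intended for receiver $n$. The mutual information between all its intended bits and $y_n$ is thus at least $(L-1)\big((t+1)\log2-c\big)$ per block. Independent random codebooks, one for each receiver, achieve these rates simultaneously. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{LHA} A. Lozano, R. W. Heath Jr. and J. G. Andrews, ``Fundamental limits of cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013. Numbering as in arXiv:1204.0011.

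\bibitem{VK} G. Villacr\'es and T. Koch, ``Wireless networks of bounded capacity,'' in \emph{Proc. IEEE ISIT}, 2016; arXiv:1507.00131.

\bibitem{VKV} G. Villacr\'es, T. Koch and G. Vazquez-Vilar, ``Fundamental limits of noncoherent massive random access networks,'' arXiv:2509.21300, 2025.

\bibitem{KL} T. Koch and A. Lapidoth, ``On multipath fading channels at high SNR,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.

\bibitem{Lap} A. Lapidoth, ``On the high-SNR capacity of noncoherent networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.

\bibitem{CWJ} Y.-C. Chan, J. Wang and S. A. Jafar, ``Towards an extremal network theory -- Robust GDoF gain of transmitter cooperation over TIN,'' arXiv:1901.09885, 2019.

\bibitem{AAB} A. AlAmmouri, J. G. Andrews and F. Baccelli, ``SINR and throughput of dense cellular networks with stretched exponential path loss,'' arXiv:1703.08246, 2017.

\bibitem{ZT} L. Zheng and D. N. C. Tse, ``Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, 2002.

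\bibitem{VAT} P. Viswanath, V. Anantharam and D. N. C. Tse, ``Optimal sequences, power control, and user capacity of synchronous CDMA systems with linear MMSE multiuser receivers,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, 1999.

\bibitem{LM} A. Lapidoth and S. M. Moser, ``Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.

\bibitem{War} H. E. Warren, ``Lower bounds for approximation by nonlinear manifolds,'' \emph{Trans. Amer. Math. Soc.}, vol.~133, 1968.

\bibitem{Mat} J. Matou\v{s}ek, \emph{Lectures on Discrete Geometry}. Springer, 2002.

\bibitem{Mar} K. Marton, ``A coding theorem for the discrete memoryless broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, 1979.

\bibitem{YAG} M. H. Yassaee, M. R. Aref and A. Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1203.0730.

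\end{thebibliography}
\end{document}
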